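\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bg}{\bar g}
\newcommand{\bnabla}{\bar\nabla}
\newcommand{\dv}{\bar\nabla\!\cdot\!}
\newcommand{\diff}{\mathit{Diff}}
\newcommand{\sdiff}{\mathit{SDiff}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\fd}[2]{\frac{\delta #1}{\delta #2}}

\begin{document}

\title{Renormalized unimodular gravity\\ and general relativity to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Using the quantum action principle, we show that every perturbatively
renormalized effective action of unimodular gravity is the restriction of a
renormalized effective action of general relativity in the unimodular gauge.
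The equality holds off shell, to all loop orders, in any dimension $d\geq3$
and in the presence of matter. No invariant regularization is assumed.
At each order the extension to general relativity is unique up to the
cosmological term and a field redefinition.
The two theories have the same local anomalies, when the cosmological
constant of general relativity is left arbitrary.
\end{abstract}

\section{Introduction}

In Unimodular Gravity (UG) the volume element is not dynamical, and the gauge
group is reduced from the diffeomorphisms $\diff$ to the volume-preserving
ones, $\sdiff$. The classical field equations are those of General
Relativity (GR), with the cosmological constant (CC) turned into a constant of
integration \cite{Weinberg,HT}. The CC problem arises from quantum
corrections, so one would like to know whether this remains the only
difference once those corrections are included.

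At one loop, for the Hilbert action on an Einstein background, it was shown in
\cite{dlop,Percacci} that
\be
\Gamma_{UG}=\Gamma_{GR}\Big|_{\sqrt g=\omega}+C\ ,
\label{oneloop}
\ee
where $\omega$ is the fixed volume element and $C$ is a constant.
Higher-derivative actions were treated in \cite{OPP} and the global degree of
freedom in \cite{BN}, still at one loop.
Beyond one loop, the closest result to ours is that of de Brito, Melichev,
Percacci and Pereira \cite{dBMPP}. Building on \cite{PS}, they showed by a
formal partial gauge fixing that \emph{there exists} a quantization in which
the unrenormalized path integrals agree.
Local BRST-invariant actions for GR in the unimodular gauge were given by
Baulieu \cite{Baulieu}, who anticipated that this gauge would be stable under
renormalization, and by Kugo, Nakayama and Ohta \cite{KNO1}, who also gave
local actions for UG \cite{KNO2}.
The BRST analysis of $\sdiff$ goes back to Dragon and Kreuzer \cite{DK};
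classical BRST complexes of UG have been studied more recently in
\cite{KL,DDG}.
On the other side, differences between the two quantum theories were reported
in \cite{AGHM,HVSG}, and \cite{dBMPP} left open the possibility that other
quantizations break the equivalence.
Accounts of this debate can be found in \cite{status,VPA}.

A formal manipulation of path integrals cannot decide the matter.
A perturbative quantum theory is specified by its finite counterterms,
and those of UG only have to satisfy the Ward identities of $\sdiff$.
A priori, UG could admit counterterms that have no counterpart in GR.
It could have anomalies of its own. It could also be consistent for a matter
content that makes GR anomalous, if the anomaly could be moved into the
transformations that change the volume element.
Moser's theorem \cite{Moser} does not exclude these possibilities, because the
diffeomorphism that makes a metric unimodular depends nonlocally on the metric,
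whereas counterterms must be local.

We will show that none of them occurs.
In section 2 we compare the local functionals of the two theories, including
their dependence on ghosts and BRST sources. Among the functionals that vanish
in UG, the cosmological term turns out to be the only possible BRST cohomology
class, at any ghost number.
In section 3 we deduce that \emph{every} renormalization of UG extends to one
of GR, so that (\ref{oneloop}) holds to all orders and for arbitrary off-shell
fields. Section 2 is pure algebra. Section 3 uses three standard properties of
renormalized perturbation theory, which are listed in section 3.1.

\section{Classical UG and its local functionals}

\subsection{BRST transformations}

We work in Euclidean signature and dimension $d\geq3$. Let $\bg$ be a
background metric with $\sqrt{\bg}=\omega$. We write $\int$ for
$\int d^dx\,\omega$. Functional derivatives act from the left and refer to
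this measure. The metric is parametrized as
\be
g_{\mu\nu}=(1+r)^{2/d}\,\hat g_{\mu\nu}\ ,\qquad \sqrt{\hat g}=\omega\ ,
\label{param}
\ee
so that $\sqrt g=\omega(1+r)$. One may take $\hat g=\bg\,e^h$ with $h$
traceless, as in \cite{Eichhorn,Percacci}, but nothing will depend on this.
We denote by $\Phi^i$ the variables in $\hat g$, the matter fields and the
ghosts of any further gauge symmetries.
The action $S_{GR}$ is any local gauge-invariant action. We assume that the
BRST operator $s$ is nilpotent off shell, and that
\be
s\sqrt g=\partial_\mu(\sqrt g\,c^\mu)\ ,\qquad sc^\mu=c^\nu\partial_\nu c^\mu\ ,
\label{brst0}
\ee
where $c^\mu$ is the diffeomorphism ghost. This covers higher-derivative
gravity coupled to scalars, chiral fermions and Yang--Mills fields.

It is convenient to replace the ghost by $J^\mu=(1+r)c^\mu$. Then
(\ref{brst0}) becomes
\be
sr=\dv J\ ,\qquad
sJ^\mu=\bnabla_\nu\left(\frac{J^\nu J^\mu}{1+r}\right)\ .
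\label{brst}
\ee
The first transformation is linear and needs no source. For the others we
introduce sources $K_i$, of ghost number $\leq-1$, and $L_\mu$, of ghost
number $-2$:
\be
S=S_{GR}+\int\left(K_i\,s\Phi^i+L_\mu\,sJ^\mu\right)\ .
\ee
Since $J^\nu J^\mu$ is antisymmetric, $S$ depends on $L$ only through $B=dL$.
It is therefore invariant under
\be
L_\mu\to L_\mu+\partial_\mu\chi\ .
\label{shift}
\ee
A functional $X(\Phi,J,r;K,L)$ with this invariance will be called
\emph{adapted}. Equivalently, $\delta X/\delta L_\mu$ is divergence-free.

For Grassmann-even $X$ define
\be
(X,Y)=\int\left(\fd{X}{K_i}\fd{Y}{\Phi^i}+\fd{X}{\Phi^i}\fd{Y}{K_i}
+\fd{X}{L_\mu}\fd{Y}{J^\mu}+\fd{X}{J^\mu}\fd{Y}{L_\mu}\right)
\label{bracket}
\ee
and
\be
\sigma=\int(\dv J)\fd{}{r}\ ,\qquad
\cS(X)=\frac12(X,X)+\sigma X\ ,\qquad
\cD_X=(X,\cdot)+\sigma\ .
\ee
The BRST invariance of GR is expressed by $\cS(S)=0$.
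These operations commute with (\ref{shift}), so they preserve adaptedness.
If we introduce a source $k$ for $sr$ and add the pair $(r,k)$ to
(\ref{bracket}), then on adapted functionals $\cS(X)=\frac12(W,W)$ and
$\cD_X=(W,\cdot)$, with $W=X+\int k\,\dv J$. The Jacobi identity then gives
\be
\cD_X\,\cS(X)=0\ ,\qquad \cD^2=0\ ,\qquad\mathrm{where}\quad\cD\equiv\cD_S\ .
\label{jacobi}
\ee

The fields of UG are those on the linear subspace
\be
U:\qquad r=0\ ,\qquad \dv J=0\ .
\ee
We denote restriction to $U$ by a vertical bar. The action of UG is $S|$.
In UG the invariance (\ref{shift}) is part of the kinematics, since $L$ is
conjugate to a transverse ghost. The derivative with respect to $J$ is defined
on $U$ only up to a gradient, but in (\ref{bracket}) it is contracted with a
divergence-free vector. So the bracket is well defined on $U$, and for adapted
functionals
\be
\cS(X)|=\frac12(X|,X|)\ ,\qquad (\cD X)|=\cD_U(X|)\ ,\qquad
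\cD_U\equiv(S|,\cdot)\ .
\label{restrict}
\ee

\subsection{Extending local functionals from UG to GR}

A \emph{local functional} is a formal power series in the fields and sources,
each term of which is the integral of a polynomial in finitely many of their
derivatives. The fields have compact support. The coefficients are covariant
polynomials in the background curvature and its derivatives, and identities are
required to hold for all $\bg$. Alternatively, one may fix $\bg$ to be flat and
use constant rotation-invariant coefficients. The arguments apply to both cases.

Let $\cF$ be the space of adapted local functionals, and $\cN\subset\cF$ the
subspace of those that vanish on $U$. By (\ref{restrict}), $\cD$ maps $\cN$ to
itself. Let $\cF_U$ be the space of local functionals on $U$ that are invariant
under (\ref{shift}). Here the invariance is required only on $U$.
We will establish two statements.

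\medskip
\noindent{\bf (I)} \emph{Every element of $\cF_U$ of ghost number $\geq0$ is
the restriction of an element of $\cF$.}

\medskip
\noindent{\bf (II)} \emph{If $X\in\cN$ and $\cD X=0$, then}
\be
X=\cD Y+a\int r\ ,\qquad Y\in\cN\ ,
\label{two}
\ee
\emph{where $a$ is a constant, which vanishes unless $X$ has ghost number zero.}

\medskip
By (\ref{brst}), $r$ and $\dv J$ look like a contractible pair in the sense of
\cite{BBH}. However, $J$ cannot be split locally into transverse and
longitudinal parts, so the usual homotopy does not act on local functionals.
We proceed instead in five steps.

By polarization, a homogeneous term of a local functional is equivalent to a
graded-symmetric multilinear functional of ordinary commuting fields.
We will impose transversality on its arguments one at a time. A multilinear
functional is called \emph{invariant} if it is unchanged by (\ref{shift}) in
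each argument of type $L$. Note that an unintegrated local expression with this
invariance can be written in terms of $B$. Indeed, the derivatives of $L$ at a
point consist of the derivatives of $B$ and of the totally symmetrized
derivatives of $L$, and (\ref{shift}) can set the latter to zero.
All the linear choices made below can be made rotation-covariant by averaging
over the rotation group, so the coefficients stay in the allowed class.

\paragraph{Step 1: closed one-forms.}
Let $\theta$ be a local one-form, multilinear in $n\geq1$ arguments. Each
argument is an unconstrained field, a transverse vector or a closed two-form.
We claim that
\be
d\theta=0\quad\Longrightarrow\quad\theta=du
\label{closed}
\ee
for a unique local scalar $u$, multilinear in the same
arguments.\footnote{This is akin to known results on the cohomology of
$p$-form field strengths \cite{HKS}. We give a direct proof that applies
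on a curved background.}

Define the order of a term as the total number of derivatives on the arguments.
At a point, the terms of highest order define a symbol in
$M=M_1\otimes\dots\otimes M_n$. Here $M_i$ is the space of linear differential
expressions in the $i$-th argument, with constant coefficients, modulo its
constraint. An expression that vanishes for all allowed arguments has zero
symbol. To see this, note that the constraints $\partial_\mu(\omega J^\mu)=0$
and $dB=0$ have constant coefficients in the variables $\omega J$ and $B$, and
evaluate the expression on homogeneous polynomial solutions, cut off by means
of their potentials. Conversely, an expression with zero symbol can be reduced
to one of lower order by using the constraints and commuting derivatives.

Let $p^{(i)}_\mu$ be the action of $\partial_\mu$ on $M_i$. Each $M_i$ is a
free module over the polynomials in $p^{(i)}_1,p^{(i)}_2$.
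For an unconstrained field this is obvious.
For a transverse vector, solve the constraint for $\partial_dJ^d$. A basis then
consists of all derivatives of $J^1,\dots,J^{d-1}$ and the derivatives of $J^d$
in the directions $1,\dots,d-1$.
For a closed two-form, a basis consists of the derivatives of $B_{ab}$, $a<b$,
in the directions $1,\dots,b$. These span by the Bianchi identity. They are
independent because they are, up to sign, the free Taylor coefficients of $L$
in the gauge where $L_a$ vanishes on $x^{a+1}=\dots=x^d=0$.
In each case $\partial_1$ and $\partial_2$ act freely on the basis.
This is where we use $d\geq3$.

The total derivative acts on symbols as $P_\mu=\sum_ip^{(i)}_\mu$.
By a linear change of variables, $M$ is free over the polynomials in $P_1,P_2$.
The symbol $t_\mu$ of $\theta$ satisfies $P_\mu t_\nu=P_\nu t_\mu$.
From $P_1t_2=P_2t_1$ and freeness we get $t_1=P_1t$ for a unique $t\in M$.
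Then $P_1(t_\mu-P_\mu t)=0$, so $t_\mu=P_\mu t$ for every $\mu$.
Subtracting from $\theta$ the differential of a scalar with symbol $t$ lowers
its order. At order zero the same equation forces $t_\mu=0$, so
(\ref{closed}) follows by induction. Finally, $P_1$ is injective, so
$du=0$ implies $u=0$.

\paragraph{Step 2: division.}
Let $T(J,\psi)$ be an invariant multilinear local functional, with $J$
unconstrained. The other arguments $\psi$ form a nonempty set, and some of them
may be transverse. Suppose that $T$ vanishes whenever $\dv J=0$.

Integrating by parts, $T=\int J^\mu\theta_\mu(\psi)$. Since $J$ is arbitrary,
$\theta$ is itself invariant and can be written in terms of $B$. Choosing
$J^\mu=\bnabla_\nu C^{\nu\mu}$ with $C$ antisymmetric gives $d\theta=0$.
By step 1, $\theta=du$, and so
\be
T(J,\psi)=V(\dv J,\psi)\ ,\qquad V(r,\psi)=-\int r\,u(\psi)\ .
\label{division}
\ee
The invariant local functional $V$ is unique, because $u$ is.

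\paragraph{Step 3: extension.}
Now let the invariant functional $T(J,\psi)$ be given only for transverse $J$.
We claim that it has an invariant local extension to unconstrained $J$,
provided $\psi$ is not a single argument of type $L$.

If no argument is of type $L$, any formula for $T$ will do. Otherwise single
out one such argument and write $T=\int L_\mu j^\mu(J,\psi')$. By hypothesis
$\psi'$ is nonempty. The current $j$ is invariant in the remaining arguments of
type $L$. We write it in terms of their field strengths and use this formula
for all $J$. Invariance in the chosen $L$ says that $\dv j=0$ whenever
$\dv J=0$. The derivatives of $J$ at a point consist of the derivatives of
$\dv J$ and of a complementary set, which is arbitrary for transverse $J$.
Hence $\dv j=O(\dv J)$, where $O$ is a differential operator whose coefficients
are local, invariant and multilinear in $\psi'$.

By the Leibniz rule, $O(f)=u(\psi')f+\bnabla_\mu w^\mu(f,\psi')$ with $u$ and
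$w$ local. The current $j'=j-w(\dv J,\psi')$ agrees with $j$ for transverse $J$
and satisfies
\be
\dv j'=u(\psi')\,\dv J
\ee
for all $J$. Integrating this over spacetime gives $du=0$, so $u=0$ by step 1.
Thus $\int L_\mu j'^\mu$ is the required extension.

The excluded case, bilinear in $J$ and $L$, has ghost number $-1$. At ghost
number $\geq0$ we can therefore extend each ghost argument in turn and then
symmetrize. This proves (I).

\paragraph{Step 4: the cohomology of $\sigma$.}
We now prove (II) with $\cD$ replaced by $\sigma$. This operator preserves the
total degree $m$ in $(r,J)$ and the degrees in all other fields, so we fix
them. We may take $m\geq1$, since $\cN$ has no terms with $m=0$.

Suppose first that there are at least two arguments in all. For $0\leq j\leq m$,
let $\cT_j$ be the space of invariant multilinear local functionals in which
the first $j$ of the $m$ arguments are transverse vectors, and each of the
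other $m-j$ is either an $r$ or an unconstrained $J$. We take the direct sum
over these choices and impose no symmetry. On $\cT_j$ we have
$\sigma=\sum_{i>j}\sigma_i$, where $\sigma_i$ substitutes $\dv J$ for an $r$ in
the $i$-th argument, with the usual Grassmann sign. The restriction
$\pi_j:\cT_j\to\cT_{j+1}$ sets $r=0$ and $\dv J=0$ in argument $j+1$, and it
commutes with $\sigma$.

An element of $\ker\pi_j$ has the form $V+T$. In $V$, argument $j+1$ is an $r$.
In $T$ it is a $J$, and $T$ vanishes when this $J$ is transverse.
By step 2, $\sigma_{j+1}$ is a bijection from functionals of the first kind to
those of the second. Suppose that $\sigma(V+T)=0$, and write
$T=\sigma_{j+1}V'$. Then $V''=V+T-\sigma V'$ is a cocycle of the first kind.
The part of $\sigma V''=0$ that is of the second kind reads
$\sigma_{j+1}V''=0$, so $V''=0$. Thus $\ker\pi_j$ has no cohomology.

For $m=1$ this is the kernel of the full restriction $\cT_0\to\cT_m$.
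For $m\geq2$ each $\pi_j$ is onto by step 3, and therefore induces an
isomorphism in cohomology. The same is then true of their composition, whose
kernel again has no cohomology. Graded symmetrization commutes with $\sigma$
and projects this kernel onto the corresponding part of $\cN$, which therefore
has no cohomology either.

There remain the linear functionals $\int(fr+J^\mu\theta_\mu)$, where $f$ and
$\theta$ depend only on $\bg$. Vanishing on $U$ requires $d\theta=0$, and
$\sigma$-closure requires $df=0$, so $f$ is a constant $a$. On a flat
background $\theta=0$ by rotation invariance. In general we use the covariant
Poincar\'e lemma \cite{Gilkey,BDK}: a $p$-form with $0<p<d$ that is built
covariantly from the metric and is closed for all metrics is the differential
of another such form, up to an invariant polynomial in the curvature two-form.
There is no such polynomial of degree $p=1$. Hence $\theta=du$ and
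$\int J^\mu\theta_\mu=-\sigma\int ru$. Only $a\int r$ is left.

\paragraph{Step 5: the cohomology of $\cD$.}
In $\cD=\sigma+(S,\cdot)$, the first term lowers the degree in $r$ by one and
the second does not lower it. Let $X\in\cN$ be $\cD$-closed, and let $X_p$ be
its part of lowest degree $p$ in $r$. Then $\sigma X_p=0$. By step 4,
$X_p=\sigma Y_{p+1}$ with $Y_{p+1}\in\cN$ of degree $p+1$, apart from a term
$a\int r$ if $p=1$. This term is $\cD$-closed and can be set aside.
Then $X-\cD Y_{p+1}$ is a cocycle in $\cN$ that starts at degree $p+1$, and we
repeat the procedure. A given order in the fields is affected by finitely many
steps, so $Y=\sum_pY_{p+1}$ is local. This proves (II).

\medskip
We note a consequence of step 4. An element of $\cN$ of degree zero in $r$ is
$\sigma$-closed, hence $\sigma$-exact. Every $X\in\cN$ can therefore be written
as
\be
X=\int\left(r\,u+(\dv J)\,u'\right)\ ,
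\label{ideal}
\ee
where $u$ and $u'$ are local and contain $L$ only through $B$.

\subsection{General counterterms of GR}

A general counterterm of GR need not be adapted. It may depend on the source
$k$, thereby changing the transformation of $r$, and it may depend on the CC.
We now show that nothing is lost by ignoring such terms.

Let $\lambda$ be an arbitrary shift of the coefficient of $\sqrt g$ in the
action. Let $\cG$ be the space of all local functionals of $(\Phi,J,r;K,L,k)$
that are polynomial in $\lambda$ at each order in the fields.
The action $S+\int(k\,\dv J+\lambda r)$ generates on $\cG$ the differential
\be
\cD_\lambda=\cD+\int\fd{S}{r}\fd{}{k}+\tau\ ,\qquad
\tau L_\mu=\partial_\mu k\ ,\quad\tau k=\lambda\ ,
\ee
where $\tau$ annihilates all other variables. On $\cF$ it reduces to $\cD$.

\medskip
\noindent{\bf (III)} \emph{If $X\in\cG$ has ghost number $\geq0$ and
$\cD_\lambda X\in\cF$, then $X=X'+\cD_\lambda Y$ with $X'\in\cF$ and $Y\in\cG$,
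up to a field-independent term.}

\medskip
Assign weight 1 to $k$, weight 2 to $\lambda$ and weight 0 to everything else.
Let $N$ be the degree in $\varphi=(\Phi,J,r)$. Then $\tau$ raises the weight by
one and preserves $N$, while $\cD_\lambda-\tau$ neither raises the weight nor
lowers $N$. All sources have negative ghost number. Hence the weight in $X$ is
bounded at each $N$, and the terms with $N=0$ are field-independent and can be
dropped.

Take the lowest $N$ at which $X$ has terms of positive weight, and let $Z$ be
the part of highest weight at that $N$. Since $\cD_\lambda X$ has weight zero,
$\tau Z=0$. Then $E=\delta Z/\delta\varphi$ satisfies $\tau E=0$ pointwise.
On unintegrated expressions, $\tau$ annihilates the derivatives of $B$ and
arranges the other variables in the contractible pairs
\be
\bnabla_{(\mu_1}\cdots\bnabla_{\mu_{j-1}}L_{\mu_j)}\mapsto
\bnabla_{(\mu_1}\cdots\bnabla_{\mu_j)}k\quad(j\geq1)\ ,\qquad k\mapsto\lambda\ .
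\ee
Every term of $E$ contains one of the paired variables, so $E=\tau E'$.
By Euler's formula, $Z=N^{-1}\int\varphi E=\tau Y$ with $Y$ local.
Subtracting $\cD_\lambda Y$ from $X$ removes $Z$ and otherwise changes only
terms of lower weight or higher $N$. Iterating, with finitely many steps at each
$N$, we arrive at an $X'$ of weight zero. The weight-one part of
$\cD_\lambda X'=\cD_\lambda X$ is $\tau X'=0$, which says that $X'$ is adapted.
This proves (III).

Let $H^n$ denote cohomology at ghost number $n$. By (I) and (II), restriction to
$U$ is onto in $H^0$ and bijective in $H^n$ for $n\geq1$. Together with (III),
this gives
\be
H^n(\cF_U,\cD_U)\cong H^n(\cF,\cD)\cong H^n(\cG,\cD_\lambda)\ ,\qquad n\geq1\ .
\label{iso}
\ee

\section{Quantum UG}

\subsection{The path integral}

We fix the gauge of GR with the fields introduced in \cite{Baulieu,KNO1}.
They form three trivial pairs, $s\bar c^\mu=b^\mu$, $s\bar\eta=\beta$ and
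$sv=\eta$. The gauge fermion is
\be
\Psi=\int\left[\bar c^\mu\left(F_\mu+\partial_\mu v+\frac\alpha2b_\mu\right)
+\bar\eta\,r\right]\ ,
\label{fermion}
\ee
where $F_\mu$ is linear in $\Phi$, for instance $F_\mu=\bnabla^\nu h_{\mu\nu}$.
Further gauge symmetries are fixed by linear conditions on $\Phi$, which we do
not display. Factors of $i$ are absorbed in the multipliers.

Let $\Sigma=S+\sum_{n\geq1}\hbar^n\Sigma_n$, where the $\Sigma_n\in\cF$ are
finite counterterms of ghost number zero. They are not assumed to be BRST
invariant. The gauge-fixed action is $\Sigma(\Phi,J,r;\tilde K,L)+Q$, with
$\tilde K=K-F^\dagger\bar c$ and
\be
Q=\int\left[b^\mu\left(F_\mu+\partial_\mu v+\frac\alpha2b_\mu\right)
-\bar c^\mu\partial_\mu\eta+\beta\,r-\bar\eta\,\dv J\right]\ .
\label{Q}
\ee
This action is local. We assume that its quadratic part is invertible, as it is
for the Hilbert action in flat space, and that the off-shell graphs are
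infrared finite. We fix a subtraction scheme with the following properties.

\begin{enumerate}
\item[(R1)] The effective action is the action plus renormalized
one-particle-irreducible loop graphs. Adding $\hbar^nX$ to the action changes
the effective action by $\hbar^nX+O(\hbar^{n+1})$.
\item[(R2)] A renormalized graph is linear in each vertex, and differential
operators on external legs factor out of it. It vanishes if a leg of some vertex
carries a differential operator that annihilates the attached
propagator.\footnote{In dimensional renormalization, vertices are to be
continued in $d$ with $L$ appearing only through $B$, and those in $\cN$ are to
be continued in the form (\ref{ideal}).}
\item[(R3)] If the Slavnov--Taylor identity holds below order $\hbar^n$, its
violation at order $\hbar^n$ is a local functional of ghost number one.
\end{enumerate}

Property (R3) is the quantum action principle. On a flat background these
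properties are standard results of renormalization theory
\cite{QAP,BM,PiguetSorella}, and they do not require the scheme to respect BRST
symmetry. On a curved background we take their covariant version as a
hypothesis. As usual in effective field theory \cite{GW}, no bound is placed on
the dimension of the counterterms.

The fields $b,v,\eta,\beta,\bar\eta$ occur at no vertex, and $\bar c$ occurs at
vertices only through $\tilde K$. By (R2) the effective action therefore has the
form $\Gamma(\Phi,J,r;\tilde K,L)+Q$, with $\Gamma$ adapted. We write
$\Gamma[\Sigma]$ when we wish to display the counterterms. The left-hand side of
the Slavnov--Taylor identity is
\be
\cS(\Gamma+Q)+\int\left(b^\mu\fd{}{\bar c^\mu}+\beta\fd{}{\bar\eta}
+\eta\fd{}{v}\right)(\Gamma+Q)=\cS(\Gamma)\ .
\ee
Indeed, the terms containing $F^\dagger b$, $\beta\,\dv J$ and
$b^\mu\partial_\mu\eta$ cancel in pairs, and
$\int(\delta\Gamma/\delta L_\mu)\partial_\mu\bar\eta$ vanishes by adaptedness.
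By a \emph{renormalization of GR} we mean a choice of $\Sigma$ for which
$\Gamma_{GR}=\Gamma[\Sigma]$ satisfies
\be
\cS(\Gamma_{GR})=0\ .
\label{stgr}
\ee
Here $r$ and $J$ are unconstrained, so this is the identity for the whole of
$\diff$.

In UG there is no field $r$, and $J$, $\bar c$ and $b$ are transverse. We use the
transverse part of the same $F_\mu$ as gauge condition. The action is
$\Sigma_U=S|+\sum_{n\geq1}\hbar^n\Sigma_{U,n}$, with arbitrary counterterms
$\Sigma_{U,n}\in\cF_U$ of ghost number zero. We call its effective action, with
the gauge-fixing term removed, $\Gamma_U[\Sigma_U]$.
A \emph{renormalization of UG} is a choice of $\Sigma_U$ for which
$\Gamma_{UG}=\Gamma_U[\Sigma_U]$ satisfies
\be
(\Gamma_{UG},\Gamma_{UG})=0\ .
\label{stug}
\ee
This only expresses invariance under $\sdiff$. Different subtraction schemes
differ by finite local counterterms. The definition therefore includes all
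schemes that respect the linear gauge conditions, the transversality of the
ghosts and background covariance.

\subsection{Renormalized effective action of GR}

The multipliers $\beta$ and $\bar\eta$ in (\ref{Q}) impose $r=0$ and $\dv J=0$
on the quantum fluctuations. Hence the propagators from $r$ or $\dv J$ to any
field that occurs at a vertex are zero. Similarly, $v$ and $\eta$ make $b$ and
$\bar c$ transverse. The propagators between vertices are thus exactly those of
UG, and $r$ and $\dv J$ can appear only on external legs.

The Gaussian normalizations agree too. Let $\Delta_0$ be the scalar Laplacian.
The integrals over $v$, $\eta$ and $\bar\eta$, together with those over the
longitudinal parts of $b$, $\bar c$ and $J$, give
\be
(\det\Delta_0)^{-1/2}(\det\Delta_0)^{1/2}(\det\Delta_0)^{1/2}
=(\det\Delta_0)^{1/2}\ .
\ee
This is the factor supplied by the measure on $\sdiff$ of \cite{dlop,Percacci},
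which we adopt for UG. It depends only on the background.

Now put the external fields on $U$. By (\ref{ideal}) and (R2), any graph with a
vertex in $\cN$ vanishes. The graphs then depend only on $\Sigma|$ and coincide
with those of UG, so that
\be
\Gamma[\Sigma]\,\big|=\Gamma_U[\,\Sigma|\,]
\label{graphs}
\ee
for every $\Sigma$, whether or not (\ref{stgr}) holds.\footnote{The same argument
shows that a vertex in $\cN$ always carries an external leg. Adding such
vertices creates no new zero-momentum insertions in internal lines.}
This is the diagrammatic form of the partial gauge fixing in
\cite{dBMPP,KNO1}. Combining it with (\ref{restrict}), we see that every
renormalization of GR restricts to a renormalization of UG.

The cosmological term $\lambda\int(1+r)$ is linear in the fields, so it enters no
one-particle-irreducible loop graph. It is added to $\Gamma$ unchanged and does
not affect $\cS(\Gamma)$. This decoupling of the CC in the unimodular gauge was
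observed in renormalization group calculations in \cite{PV}.

\subsection{Renormalized effective action of UG}

We come to the converse. Let $\Sigma_U$ be any renormalization of UG. We construct
$\Sigma$ by induction on the order in $\hbar$. Suppose that we have found
$\Sigma_1,\dots,\Sigma_{n-1}\in\cF$ such that
\be
\Sigma_j|=\Sigma_{U,j}\quad(j<n)\ ,\qquad \cS(\Gamma)=O(\hbar^n)\ .
\label{hyp}
\ee
For $n=1$ this is just $\cS(S)=0$.

By (I) there is a $\Sigma_n'\in\cF$ with $\Sigma_n'|=\Sigma_{U,n}$. Let $\Gamma'$
be the effective action after $\hbar^n\Sigma_n'$ has been added. By (R1) and (R3),
\be
\cS(\Gamma')=\hbar^n\cA+O(\hbar^{n+1})\ ,
\label{breaking}
\ee
where $\cA$ is local and has ghost number one. It is adapted because $\Gamma'$ is.
The lowest order of the first identity in (\ref{jacobi}), with $X=\Gamma'$, gives
$\cD\cA=0$.

By (\ref{graphs}), $\Gamma'|=\Gamma_{UG}+O(\hbar^{n+1})$. Restricting
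(\ref{breaking}) to $U$ and using (\ref{restrict}), we find
\be
\hbar^n\cA|=\frac12(\Gamma_{UG},\Gamma_{UG})+O(\hbar^{n+1})\ .
\label{breakingU}
\ee
By (\ref{stug}), $\cA$ therefore lies in $\cN$. Statement (II) at ghost number one
gives $\cA=\cD Y$ with $Y\in\cN$. We set
\be
\Sigma_n=\Sigma_n'-Y\ .
\ee
By (R1) this changes $\cS(\Gamma')$ by $-\hbar^n\cD Y+O(\hbar^{n+1})$, which
cancels the breaking. Since $Y|=0$, we still have $\Sigma_n|=\Sigma_{U,n}$.
Thus (\ref{hyp}) holds with $n$ replaced by $n+1$.

We can also describe the freedom in this construction. Two choices of $\Sigma_n$,
with the same lower orders, differ by a $\cD$-closed element of $\cN$. By (II) it
has the form
\be
a_n\int r+\cD Y_n\ ,\qquad Y_n\in\cN\ .
\label{freedom}
\ee
Conversely, any such term may be added and the induction continued.
The first term is $a_n\int d^dx\,(\sqrt g-\omega)$, a change of the CC.
The second is the effect of the infinitesimal canonical transformation generated
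by $Y_n$. It redefines $\Phi$ and $J$ by $\delta Y_n/\delta K$ and
$\delta Y_n/\delta L$, up to signs, and these vanish on $U$.

We have arrived at the main result. \emph{Given (R1)--(R3), for every
renormalization of UG there is a renormalization of GR such that}
\be
\Gamma_{UG}=\Gamma_{GR}\Big|_{\sqrt g=\omega,\ \bnabla_\mu c^\mu=0}
\label{result}
\ee
\emph{to all orders in $\hbar$, for arbitrary off-shell fields and BRST sources.
At each order the freedom in $\Gamma_{GR}$ is exactly (\ref{freedom}).
Conversely, every renormalization of GR defines one of UG by (\ref{result}).}

The constant $C$ of (\ref{oneloop}) is absent because we have also matched the
field-independent counterterms. It reappears if one adds a multiple of
$\int d^dx\sqrt g$ to the action of GR alone.

\subsection{Anomalies and equations of motion}

Suppose now that (\ref{stug}) is known to hold only below order $\hbar^n$. The
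construction still works up to (\ref{breakingU}), which says that the breaking in
UG is the restriction $\cA|$ of the breaking $\cA$ in GR. By section 3.2, $\cA$
does not depend on $\lambda$.

If a counterterm of UG removes its breaking, then $\cA|=\cD_UX_U$. Extend $X_U$ to
$X\in\cF$ by (I). Then $\cA-\cD X$ is a cocycle in $\cN$, which is exact by (II).
So the breaking of GR can be removed, for all $\lambda$ at once.
Conversely, suppose that $\cA=\cD_\lambda X$ for some $X\in\cG$, not necessarily
adapted. By (III), $\cA=\cD X'$ with $X'\in\cF$, and so $\cA|=\cD_U(X'|)$.
Hence \emph{the Slavnov--Taylor identity of UG can be restored at order $\hbar^n$
if and only if that of GR can be restored by local counterterms polynomial in the
CC.} The isomorphism (\ref{iso}) at $n=1$ maps the anomaly of one theory to that
of the other, including its coefficient. This applies to gravitational, gauge and
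mixed anomalies alike.

Finally we consider the quantum equations of motion. Differentiate (\ref{stgr})
with respect to $J^\mu(x)$ and set all ghosts and sources to zero. Ghost number
conservation leaves
\be
\partial_\mu\fd{\Gamma_{GR}}{r(x)}
=\int\frac{\delta^2\Gamma_{GR}}{\delta J^\mu(x)\,\delta K_i}\,
\fd{\Gamma_{GR}}{\Phi^i}\ ,
\label{bianchi}
\ee
which is the renormalized contracted Bianchi identity. Let $\Phi$ solve the
equations of UG, $\delta\Gamma_{UG}/\delta\Phi^i=0$. By (\ref{result}) it solves
$\delta\Gamma_{GR}/\delta\Phi^i=0$ at $r=0$. By (\ref{bianchi}),
$\delta\Gamma_{GR}/\delta r$ is then a constant, say $-\lambda$. So the
configuration solves all the equations of $\Gamma_{GR}+\lambda\int(1+r)$, which is
the exact effective action of GR with a shifted CC. Conversely, a unimodular
solution of GR with any CC solves the equations of UG.

\section{Discussion}

Earlier work showed that UG can be quantized so as to agree with GR, explicitly at
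one loop and formally beyond. Equation (\ref{result}) shows that, in the framework
of section 3.1, it cannot be quantized otherwise. Whatever finite counterterms are
used to enforce the identities of $\sdiff$, the remaining identities of $\diff$
can be enforced by counterterms that vanish in UG. The only parameter that these
introduce, apart from field redefinitions, is the CC. A constant vacuum energy
drops out of the equations of UG to all orders, and the physical CC remains a
constant of integration.

The connected Green functions of $\Phi$ are the tree graphs of $\Gamma+Q$, in
which the multipliers again impose $r=0$ and $\dv J=0$. They are therefore
identical in the two theories, and so is any scattering amplitude extracted from
them. An off-shell equality necessarily refers to a gauge, and we have used the
unimodular gauge for GR. Replacing $r$ by $r-tv$ in (\ref{fermion}) gives, for
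$t\neq0$, the ordinary linear gauge condition $F_\mu+t^{-1}\partial_\mu r$. The
comparison of on-shell quantities with those gauges is the usual gauge
independence within GR \cite{PiguetSorella}, which we have not rederived.

The proof made no use of the parametrization of $\hat g$, so it also covers the
Weyl-invariant formulation of UG. One puts
$\hat g_{\mu\nu}=(\omega/\sqrt\gamma)^{2/d}\gamma_{\mu\nu}$ in (\ref{param}) and
includes in $\Phi$ the unconstrained tensor $\gamma$ and a Weyl ghost, with $r$
inert under Weyl transformations. The unrestricted theory is then GR written with
a St\"uckelberg Weyl symmetry. With linear gauge conditions and transverse ghosts,
off-shell results in this formulation are reproduced by GR in the corresponding
variables and gauge. This supports the attribution in \cite{dBMPP} of the
discrepancies of \cite{HVSG} to such choices.

We have not required the extension to preserve global symmetries, and it need not
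do so. For example, a term $\int d^dx\,\omega\,\phi$ is invariant under constant
shifts of $\phi$, up to a field-independent constant. In its extension
$\int d^dx\sqrt g\,\phi$ the same shift changes the CC. Arguments based on
naturalness may therefore still distinguish the two descriptions.

Our results are perturbative and local. They say nothing about global anomalies,
boundaries, or zero modes on a compact manifold, where the constant mode of
$\beta$ holds the total volume fixed \cite{HT,BN}. They also do not cover
supergravity, where (\ref{brst0}) is modified. For theories of the type considered
here, a quantum difference between UG and GR other than the status of the CC would
have to come from global or nonperturbative effects.

\begin{thebibliography}{99}

\bibitem{Weinberg}
S. Weinberg, Rev. Mod. Phys. {\bf 61} (1989) 1.

\bibitem{HT}
M. Henneaux and C. Teitelboim, Phys. Lett. B {\bf 222} (1989) 195.

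\bibitem{dlop}
R. de Le\'on Ard\'on, N. Ohta and R. Percacci,
``The path integral of unimodular gravity'', arXiv:1710.02457.

\bibitem{Percacci}
R. Percacci, ``Unimodular quantum gravity and the cosmological constant'',
arXiv:1712.09903.

\bibitem{OPP}
N. Ohta, R. Percacci and A. D. Pereira,
``$f(R,R_{\mu\nu}^2)$ at one loop'', arXiv:1804.01608.

\bibitem{BN}
A. O. Barvinsky and D. V. Nesterov,
``Restricted gauge theory formalism and unimodular gravity'', arXiv:2212.13539.

\bibitem{dBMPP}
G. P. de Brito, O. Melichev, R. Percacci and A. D. Pereira,
``Can quantum fluctuations differentiate between standard and unimodular
gravity?'', arXiv:2105.13886.

\bibitem{PS}
A. Padilla and I. D. Saltas, Eur. Phys. J. C {\bf 75} (2015) 561.

\bibitem{Baulieu}
L. Baulieu, ``Unimodular gauge in perturbative gravity and supergravity'',
arXiv:2004.05950.

\bibitem{KNO1}
T. Kugo, R. Nakayama and N. Ohta,
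``BRST quantization of general relativity in unimodular gauge and unimodular
gravity'', arXiv:2108.11520.

\bibitem{KNO2}
T. Kugo, R. Nakayama and N. Ohta,
``Covariant BRST quantization of unimodular gravity II'', arXiv:2202.10740.

\bibitem{DK}
N. Dragon and M. Kreuzer, ``Quantization of restricted gravity'',
Z. Phys. C {\bf 41} (1988) 485;
M. Kreuzer, Class. Quantum Grav. {\bf 7} (1990) 1303.

\bibitem{KL}
I. Yu. Karataeva and S. L. Lyakhovich,
``Gauge symmetry of unimodular gravity in Hamiltonian formalism'',
arXiv:2203.06620.

\bibitem{DDG}
I. Dneprov, A. Donchenko and M. Grigoriev,
``Topological deformations of local gauge theories: a presymplectic BV-AKSZ
approach'', arXiv:2610.24111.

\bibitem{AGHM}
E. \'Alvarez, S. Gonz\'alez-Mart\'in, M. Herrero-Valea and C. P. Mart\'in,
``Quantum corrections to unimodular gravity'', arXiv:1505.01995.

\bibitem{HVSG}
M. Herrero-Valea and R. Santos-Garcia,
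``Non-minimal tinges of unimodular gravity'', JHEP {\bf 09} (2020) 041.

\bibitem{status}
R. Carballo-Rubio, L. J. Garay and G. Garc\'ia-Moreno,
``Unimodular gravity vs general relativity: a status report'', arXiv:2207.08499.

\bibitem{VPA}
A. F. Vieira, A. D. Pereira and R. Alkofer,
``Towards perturbative unimodular Poincar\'e gauge theories with propagating
torsion'', arXiv:2608.22669.

\bibitem{Moser}
J. Moser, Trans. Amer. Math. Soc. {\bf 120} (1965) 286.

\bibitem{Eichhorn}
A. Eichhorn, Class. Quantum Grav. {\bf 30} (2013) 115016.

\bibitem{BBH}
G. Barnich, F. Brandt and M. Henneaux, Phys. Rept. {\bf 338} (2000) 439.

\bibitem{HKS}
M. Henneaux, B. Knaepen and C. Schomblond,
Commun. Math. Phys. {\bf 186} (1997) 137.

\bibitem{Gilkey}
P. B. Gilkey, Adv. Math. {\bf 28} (1978) 1.

\bibitem{BDK}
F. Brandt, N. Dragon and M. Kreuzer, Nucl. Phys. B {\bf 340} (1990) 187.

\bibitem{QAP}
J. H. Lowenstein, Commun. Math. Phys. {\bf 24} (1971) 1;
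Y.-M. P. Lam, Phys. Rev. D {\bf 6} (1972) 2145.

\bibitem{BM}
P. Breitenlohner and D. Maison, Commun. Math. Phys. {\bf 52} (1977) 11, 39 and 55.

\bibitem{PiguetSorella}
O. Piguet and S. P. Sorella, \emph{Algebraic Renormalization}, Springer (1995).

\bibitem{GW}
J. Gomis and S. Weinberg, Nucl. Phys. B {\bf 469} (1996) 473.

\bibitem{PV}
R. Percacci and G. P. Vacca, Eur. Phys. J. C {\bf 75} (2015) 188.

\end{thebibliography}

\end{document}
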